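# Coupling Between Layers with Opposite Order Parameters: An Exact Criterion for the Survival of the Gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the smallest gap that nonmagnetic potentials can produce in a singlet superconductor with real hopping and real pairing of arbitrary range and sign. It is the lowest eigenvalue of an explicit matrix that does not contain the potential, or zero if this eigenvalue is negative. This extends the node criterion $T^2\ge|\Delta\Delta'|$ of the plane-chain model to any number of layers and to disorder of any strength, and gives a necessary and sufficient form of Anderson's theorem. In the plane-chain model itself, no impurity in the planes or the chains can lower the gap. We also obtain the exact minimal gap of a stack with arbitrary phases, and show that the protected state can be self-consistent.

&nbsp;

Whether a change of sign of the order parameter must bring low energy excitations is a recurring question in multiband superconductivity. When the order parameter is uniform, Anderson's theorem [1] protects the gap against every nonmagnetic potential. When it changes sign, one expects nodes in the clean crystal or impurity states in the dirty one. Since such excitations are routinely taken as evidence for a sign change, it matters to know when they can occur and when they are excluded.

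Two lines of work give partial answers. For clean crystals, Combescot and Leyronas [2] considered a plane band and a chain band with order parameters $\Delta>0$ and $\Delta'<0$, hybridized by a hopping $T$. They found nodes for $T^2>|\Delta\Delta'|$, which merge and disappear at $T^2=|\Delta\Delta'|$. Similar annihilations have since been studied in two-band models of iron-based compounds [3]. For disordered systems, Anderson's theorem has been extended to states that obey an exact commutation or anticommutation relation with the normal Hamiltonian [4,5]. Kirsch, Metzger and Müller [6] proved that the gap survives whenever the pairing operator is positive definite. The plane-chain model meets neither condition: its pairing is indefinite, and the hybridization spoils the commutation. Impurities have then been treated in the Born or T-matrix approximation [5,7], which cannot decide whether a true gap remains.

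Here we settle this question exactly, for any number of orbitals and any range of hopping and pairing. The main tool is a particle-hole transformation restricted to the sites where the order parameter is negative. A related transformation was used in [4] for unhybridized bands. It leads to a complex symmetric matrix, where we meet a classical theorem of Youla [8]: a reciprocal electrical network is stable under all uncoupled passive loads if and only if it is strictly passive. The yes-or-no part of our matrix argument is in substance that theorem, although we prove it directly. To our knowledge, its use for sign-changing superconductors, the exact values of the gap and the spectrum of the random crystal are new.

We label by $x$ the orbitals of a finite sample and call them sites. The mean-field Hamiltonian in Nambu space is

$$
\mathcal H=(h+u)\,\tau_3+\hat\Delta\,\tau_1 . \tag{1}
$$

The hopping $h$ and the singlet pairing $\hat\Delta$ are arbitrary real symmetric matrices, and the potential $u$ is real and diagonal. The gap $E_g(u)$ is the smallest modulus of an eigenvalue of $\mathcal H$. Let $s_x$ be the sign of $\Delta_{xx}$, with $s_x=1$ if $\Delta_{xx}=0$. We define two real symmetric matrices:

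$$
\begin{array}{lll}
M_{xy}=s_x\Delta_{xy}, & R_{xy}=s_xh_{xy} & \text{if } s_x=s_y,\\[2pt]
M_{xy}=h_{xy}, & R_{xy}=-\Delta_{xy} & \text{if } s_x\ne s_y .
\end{array} \tag{2}
$$

Let $m$ be the lowest eigenvalue of $M$. Our main result is

$$
\inf_u E_g(u)=\max(m,0). \tag{3}
$$

Moreover, if $m<0$ and no $\Delta_{xx}$ vanishes, some finite potential produces a state at exactly zero energy.

The physical reason is simple. Exchanging particles and holes on the negative sites reverses their order parameter, so that all the on-site pairings become positive. A hopping between a positive and a negative site becomes a pairing, and conversely, while a potential remains a potential. We obtain a new superconductor with normal Hamiltonian $R$ and pairing $M$. The hybridization now competes with the on-site pairing inside one matrix, and the gap is safe as long as this matrix is positive. Hopping between sites of the same sign does not enter $M$, however large or random it is.

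We now prove Eq. (3). In the eigenbasis of $\tau_2$, $\mathcal H$ is off-diagonal, with blocks $A=h+u+i\hat\Delta$ and $A^\dagger$. Its eigenvalues are therefore plus and minus the singular values of $A$. Let $Q$ be diagonal, with $Q_x=1$ for $s_x=1$ and $Q_x=i$ for $s_x=-1$. Since $Q$ is unitary, $A$ has the same singular values as

$$
B=QAQ=R+w+iM,\qquad w_x=s_xu_x . \tag{4}
$$

For any unit vector $z$ we have

$$
\|Bz\|\ge \operatorname{Im}\langle z,Bz\rangle=\langle z,Mz\rangle\ge m, \tag{5}
$$

and the same bound holds for $\|B^\dagger z\|$. Hence $E_g(u)\ge m$ for every $u$.

For the converse we need the fact that a strong potential isolates a cluster. Let $\Psi$ be a normalized eigenvector, with energy $E$, of $\mathcal H$ restricted to a set $S$ of sites. Let $\partial S$ be the set of outside sites coupled to $S$ by $h$ or $\hat\Delta$. Then $\chi=(\mathcal H-E)\Psi$ is supported on $\partial S$ and does not depend on the potential there. Put $u=W$ on $\partial S$, and let $\mathcal H_0$ be Eq. (1) with $u=0$. We find

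$$
(\mathcal H-E)\left(\Psi-\frac{\tau_3\chi}{W}\right)=-\frac1W(\mathcal H_0-E)\,\tau_3\chi . \tag{6}
$$

The vector on which $\mathcal H-E$ acts has norm at least one. So $\mathcal H$ has spectrum within $O(1/W)$ of $E$, whatever the potential outside $S\cup\partial S$.

Now take a real eigenvector $v$ of $M$ with eigenvalue $m$. Let $S$ be the set where $v_x\neq0$, and choose

$$
w_x=-\frac{(Rv)_x}{v_x}\qquad (x\in S). \tag{7}
$$

The restriction $B_S$ of $B$ to $S$ then satisfies $B_Sv=imv$, so it has a singular value at most $|m|$. For $m\ge0$, isolating $S$ gives $\inf E_g\le m$, and Eq. (3) follows.

There remains the case $m<0$. If some $\Delta_{xx}$ vanishes, this single site has a zero energy level for $u_x=-h_{xx}$, and isolating it gives $\inf E_g=0$. Otherwise all the $M_{xx}$ are positive, and we compare two potentials.

The first is given by Eq. (7) on $S$, with $w=W$ on the $r$ remaining sites. As $W\to\infty$, the polynomial $W^{-r}\det(B-\lambda)$ tends to $\det(B_S-\lambda)$, uniformly for bounded $\lambda$. By Hurwitz's theorem, for large $W$ the matrix $B$ has an eigenvalue close to $im$, and therefore in the lower half-plane.

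For the second we number the sites $x=1,2,\dots$ and take $w_x=Lx$. For large $L$ the eigenvalues of $B$ are $Lx+R_{xx}+iM_{xx}+O(1/L)$, and all lie in the upper half-plane.

The smallest imaginary part of an eigenvalue varies continuously along the segment joining these two potentials. At some point $B$ thus has a real eigenvalue $\lambda$. Subtracting $\lambda$ from every $w_x$ makes $B$ singular. This is the announced zero energy state, and the proof is complete.

The worst case described by Eq. (3) is actually reached in a random crystal. Let $h$ and $\hat\Delta$ be periodic and of finite range on an infinite lattice. Then $m$ is the minimum over $\mathbf k$ of the lowest eigenvalue of the Bloch matrix $M(\mathbf k)$. Let the $u_x$ be independent, with the same distribution in every cell and with support equal to the whole real line. A Gaussian of any nonzero width is an example. Then, with probability one,

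$$
\operatorname{spec}\mathcal H=\{E:\ |E|\ge\max(m,0)\}. \tag{8}
$$

Indeed Eq. (5) holds for vectors of finite support, which form a core for $\mathcal H$. This excludes $|E|<m$. Conversely, let $E>\max(m,0)$, and choose a finite cluster $S$ on which $M$ has an eigenvalue below $E$. By Eq. (3) some potential makes the gap of this cluster smaller than $E$, while a large uniform potential makes it larger. By continuity some potential gives the level $E$ exactly.

For any $\delta>0$, Eq. (6) then provides an open set of potentials on $S\cup\partial S$ that force spectrum within $\delta$ of $E$. This set has positive probability, so it occurs almost surely in one of infinitely many disjoint translates of the cluster. We apply this to a countable dense set of energies and a sequence $\delta\to0$. Since the spectrum is closed and symmetric, Eq. (8) follows.

We turn to the physical consequences, beginning with the model of [2]. There $M$ splits into identical $2\times2$ blocks, with diagonal elements $\Delta$ and $|\Delta'|$ and off-diagonal element $T$. Therefore

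$$
m=\frac{\Delta+|\Delta'|}{2}-\left[\frac{(\Delta-|\Delta'|)^2}{4}+T^2\right]^{1/2}, \tag{9}
$$

which is positive precisely for $T^2<|\Delta\Delta'|$. At a wavevector where the uncoupled Fermi lines cross, $R(\mathbf k)=0$ and $B=iM$, so the clean crystal has an excitation of energy $|m|$. For $T^2<|\Delta\Delta'|$ the clean gap is thus already equal to the lower bound. *No potential and no hopping disorder within the planes or the chains can create a state below the clean gap.* This holds even though the pairing does not commute with the normal Hamiltonian.

Suppose in addition that the potentials are independent and identically distributed in each layer, with zero in their support. This covers impurities of any strength at any concentration below one. Arbitrarily large, nearly clean regions then occur almost surely, so the spectrum contains that of the clean crystal. Below the threshold the gap is exactly Eq. (9), and above it the nodes of the clean crystal keep the gap closed. It was suggested in [2] that chain disorder could be modelled by a smaller $T$ and could remove the nodes. At fixed $T$, $\Delta$ and $\Delta'$, disorder of the present kind cannot open a true gap.

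With more layers the criterion becomes collective. Consider on-site pairing with no vanishing $\Delta_{xx}$. Let $D_+$ and $D_-$ be the diagonal matrices of the $|\Delta_{xx}|$ on the positive and negative sites, and $\hat T$ the hopping between the two families. A Schur complement shows that $m>0$ if and only if

$$
\sigma\equiv\big\|D_+^{-1/2}\,\hat T\,D_-^{-1/2}\big\|<1 . \tag{10}
$$

This applies also to a clean crystal, at any $\mathbf k$ where the Bloch Hamiltonian is real, with $u$ standing for shifts of the layer energies. If $\sigma(\mathbf k)<1$, no shift produces a node at $\mathbf k$. If $\sigma(\mathbf k)>1$, some finite shift does. For one negative layer coupled by hoppings $T_j$ to positive layers, $\sigma^2=\sum_jT_j^2/(\Delta_j|\Delta'|)$. Nodes can therefore appear even when every pair of layers is far below the two-band threshold.

The stacking of $\mathrm{YBa_2Cu_3O_7}$ provides an example. Each chain layer couples to two planes, and neighbouring planes couple to each other [7]. The plane-plane hopping drops out of $M$, and $m$ is given by Eq. (9) with $T^2$ replaced by $2T^2$. At $k_z=0$ or at the zone boundary, the even or the odd plane band carries the whole coupling $\sqrt2\,T$. If the Fermi line of either band crosses that of the chains, the clean crystal again reaches the bound, and the conclusions above hold with the threshold $2T^2=|\Delta\Delta'|$.

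Anisotropy is included just as easily. For two bands with on-site signs $+$ and $-$, the gap resists every potential if and only if $\Delta_{\mathbf k}>0$ and $|T_{\mathbf k}|^2<-\Delta_{\mathbf k}\Delta'_{\mathbf k}$ throughout the Brillouin zone, and not merely on the Fermi surface.

So far the order parameter has been real. For a stack we can remove this restriction and so cover states that break time reversal. Take $N$ layers on the same lattice, with arbitrary real symmetric Hamiltonians $h_j$ and uniform complex order parameters $\Delta_j$. A real vertical hopping $T_j\neq0$ joins layer $j$ to layer $j+1$, and $T_0=T_N=0$. For a complex number $c$ with real and imaginary parts $c^1,c^2$, we write $c\cdot\tau=c^1\tau_1+c^2\tau_2$. Then

$$
(\mathcal H\psi)_j=(h_j\tau_3+\Delta_j\cdot\tau)\psi_j+\tau_3(T_{j-1}\psi_{j-1}+T_j\psi_{j+1}). \tag{11}
$$

The infimum $E_*$ of the gap over all the $h_j$ is given by the convex problem

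$$
E_*^2=\inf\ \sum_{j=1}^N\frac{|p_j\Delta_j-I_j+I_{j-1}|^2}{p_j}. \tag{12}
$$

Here $p_j>0$ with $\sum_jp_j=1$. The $I_j$ are complex, with $I_0=I_N=0$ and $|I_j|^2\le T_j^2p_jp_{j+1}$. Physically, $p_j$ is the weight of a quasiparticle in layer $j$. The flow $I_j$ lets the order parameters of different layers cancel, as far as the hopping allows.

To prove Eq. (12) we use the real scalar product $(\phi,\psi)=\operatorname{Re}\langle\phi,\psi\rangle$. Let $\psi$ be normalized, with $p_j=\|\psi_j\|^2$. By density we may assume that all $p_j>0$. The vectors $\tau_1\psi_j$ and $\tau_2\psi_j$ are orthogonal and have squared norm $p_j$. Both are orthogonal to $h_j\tau_3\psi_j$, because $h_j\tau_a\tau_3$ is anti-Hermitian for $a=1,2$. Define $I_j^a=-T_j(\tau_a\psi_j,\tau_3\psi_{j+1})$. Bessel's inequality gives $|I_j|^2\le T_j^2p_jp_{j+1}$. Since $\tau_a\tau_3$ is anti-Hermitian, we also have $T_j(\tau_a\psi_{j+1},\tau_3\psi_j)=I_j^a$. Therefore

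$$
\big(\tau_a\psi_j,(\mathcal H\psi)_j\big)=p_j\Delta_j^a-I_j^a+I_{j-1}^a . \tag{13}
$$

Applying Bessel's inequality again in each layer shows that $\|\mathcal H\psi\|^2$ is at least the sum in Eq. (12).

Conversely, take admissible $p_j$ and $I_j$. Let each $h_j$ be a number $\epsilon_j$, so that each $\psi_j$ can be taken as a two-component spinor. Start from any $\psi_1$ of squared norm $p_1$, and define

$$
T_j\tau_3\psi_{j+1}=\frac{-I_j\cdot\tau+b_j\tau_3}{p_j}\,\psi_j,\qquad b_j=\big(T_j^2p_jp_{j+1}-|I_j|^2\big)^{1/2}. \tag{14}
$$

This reproduces the prescribed $p_j$ and $I_j$. The four spinors $\tau_1\psi_j$, $\tau_2\psi_j$, $\tau_3\psi_j$ and $i\psi_j$ form a real orthogonal basis. Eq. (14) makes every $\langle\psi_j,\tau_3\psi_{j+1}\rangle$ real, so $(\mathcal H\psi)_j$ has no component along $i\psi_j$. We cancel its component along $\tau_3\psi_j$ by the choice of $\epsilon_j$. Only the components (13) remain, and $\|\mathcal H\psi\|^2$ equals the sum in Eq. (12). This proves the formula, and shows that no disorder within the layers is worse than the worst choice of uniform layer energies.

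For two layers, with weights $p$ and $q=1-p$, the sum equals $|p\Delta+q\Delta'|^2+|I-pq(\Delta-\Delta')|^2/pq$. Minimizing over $I$ gives

$$
E_*^2=\min_{0\le p\le1}\Big\{|p\Delta+q\Delta'|^2+\big[\sqrt{pq}\,|\Delta-\Delta'|-|T|\big]_+^2\Big\}, \tag{15}
$$

where $[y]_+=\max(y,0)$. The first term alone gives the distance from the origin to the segment joining $\Delta$ and $\Delta'$. This is the analogue of the bound found by van Heck, Mi and Akhmerov [9] for Andreev levels. The second term is the exact extra protection due to a finite hopping. For nonzero $\Delta$ and $\Delta'$, both terms vanish only if the relative phase is $\pi$ and $T^2\ge|\Delta\Delta'|$, which is the condition of [2].

Some limits should be stated. We work in mean-field theory and without spin-orbit coupling. Eq. (8) locates the spectrum but does not give its density, which may be very small near the edge when the necessary potentials are rare. Nor do we argue for the plane-chain picture of $\mathrm{YBa_2Cu_3O_7}$, whose pairing is now known to be predominantly d-wave [10]. Our results concern the mechanism, in any material where it operates.

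We end with the gap equations. Eq. (5) applies to any real pairing field, self-consistent or not. One may still ask whether a self-consistent state with $m>0$ exists in the presence of disorder. We use the interaction of [2], with an attraction $g>0$ in the plane and a repulsion $K>0$ between plane and chain. We take the chain coupling $g'\le0$. This interaction scatters only pairs of zero total momentum, so the mean fields are uniform even in a disordered sample. With $D=-\Delta'$, they obey

$$
\Delta=gf+Kf',\qquad D=Kf+|g'|f' . \tag{16}
$$

For $n$ sites per layer and temperature $\theta$, the pair amplitude of the plane is $f=-(\theta/2n)\sum_\omega\operatorname{Tr}\tau_1G_{pp}$. Here $G=(i\omega-\mathcal H)^{-1}$ and the sum runs over Matsubara frequencies. The chain amplitude $f'$ is defined from $G_{cc}$ with the opposite sign.

Without hopping, $f$ reduces to $f_0=(\Delta/n)\operatorname{tr}[\tanh(\mathcal E/2\theta)/2\mathcal E]$. In this expression $\mathcal E=(h_p^2+\Delta^2)^{1/2}$, $h_p$ is the disordered Hamiltonian of the plane, and tr runs over its sites. The function $f_0$ increases with $\Delta$, is at most $1/2$, and depends on the disorder only through the density of states of the plane.

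With hopping we have exactly

$$
G_{pp}-G_p^0=T^2G_p^0\,\tau_3G_{cc}\tau_3\,G_p^0,
$$

where $G_p^0$ is the Green's function of the isolated plane. For $m>0$, Eq. (5) gives $\|G_{cc}\|\le1/m$. Also $\operatorname{Tr}(G_p^{0\dagger}G_p^0)=2\operatorname{tr}(\omega^2+\mathcal E^2)^{-1}$, and $m\le\min(\Delta,D)$. Summing over $\omega$, and treating the chain in the same way, we obtain for every disorder

$$
|f-f_0|\le\frac{T^2}{m^2}f_0,\qquad |f'-f_0'|\le\frac{T^2}{m^2}f_0' . \tag{17}
$$

Now fix $0<\eta<1$. Suppose that Eq. (16), without hopping and with all couplings multiplied by $1-\eta$, has a positive solution $(\Delta_0,D_0)$. Let $m_0$ be the value of Eq. (9) for this solution and the actual $T$. Assume that $m_0>0$ and $T^2\le\eta m_0^2$.

Consider the rectangle $\Delta_0\le\Delta\le C$, $D_0\le D\le C$, with $C=g+K+|g'|$. On it $m\ge m_0$, so Eq. (17) gives $(1-\eta)f_0(\Delta_0)\le f<1$, and likewise for $f'$. The right-hand sides of Eq. (16) therefore map the rectangle continuously into itself, and Brouwer's theorem provides a fixed point. The hybridized system thus has a self-consistent state with opposite signs and a gap of at least $m_0$. We do not claim that it is the absolute minimum of the free energy. The condition for its existence involves the disorder only through the densities of states of the separate layers, just as in Anderson's original theorem.

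&nbsp;

[1] P. W. Anderson, J. Phys. Chem. Solids **11**, 26 (1959).

[2] R. Combescot and X. Leyronas, Phys. Rev. Lett. **75**, 3732 (1995); cond-mat/9503153.

[3] A. Hinojosa and A. V. Chubukov, Phys. Rev. B **91**, 224502 (2015); A. V. Chubukov, O. Vafek and R. M. Fernandes, Phys. Rev. B **94**, 174518 (2016); D. V. Chichinadze and A. V. Chubukov, arXiv:1712.08668.

[4] M. Hoyer, M. S. Scheurer, S. V. Syzranov and J. Schmalian, arXiv:1410.2555.

[5] L. Andersen *et al.*, arXiv:1908.08766; E. I. Timmons *et al.*, arXiv:2001.04673; D. C. Cavanagh and P. M. R. Brydon, arXiv:2103.09447.

[6] W. Kirsch, B. Metzger and P. Müller, J. Stat. Phys. **143**, 1035 (2011); arXiv:1009.3795.

[7] R. Combescot and X. Leyronas, cond-mat/9603131.

[8] D. C. Youla, Proc. IRE **47**, 1150 (1959).

[9] B. van Heck, S. Mi and A. R. Akhmerov, Phys. Rev. B **90**, 155450 (2014); arXiv:1408.1563.

[10] C. C. Tsuei and J. R. Kirtley, Rev. Mod. Phys. **72**, 969 (2000).
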